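# Non-perturbative joint distribution of the transmission amplitudes of a disordered waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** The joint probability distribution of an arbitrary $M'\times M$ block of the transmission matrix of an $N$-mode disordered waveguide is calculated exactly, for broken time-reversal symmetry, any $N$, and any length. The squared singular values of the block form a determinantal process with an explicit kernel. The known distributions of plane-wave transmittances are the special case $M=1$, $N\to\infty$. The solution gives the joint statistics of several plane-wave transmittances, and the distribution of the highest transmittance that can be reached by shaping $M$ incident modes. The latter crosses over from Tracy-Widom to lognormal statistics. The calculation extends to waveguides with reflecting interfaces or with chaotic cavities in series.

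PACS numbers: 42.25.Dd, 05.45.Mt, 72.15.Rn

&nbsp;

The transmittance distribution of a single-mode disordered waveguide has been known since the work of Gertsenshtein and Vasil'ev [1]. A waveguide with $N$ modes is described by an $N\times N$ transmission matrix $t$, of which an experiment usually sees only a part. With $M$ incident and $M'$ detected modes, one measures the block

$$B=(t_{mn}),\qquad 1\le m\le M',\quad 1\le n\le M. \tag{1}$$

We take $M\le M'$ (the opposite case follows by transposition) and denote the eigenvalues of $B^\dagger B$ by $x_1,\dots,x_M$. For $M=M'=1$ the single eigenvalue is the speckle intensity $T_{mn}=|t_{mn}|^2$. For $M=1$, $M'=N$ it is the plane-wave transmittance $T_n=\sum_mT_{mn}$. For $M>1$ the largest eigenvalue is the highest transmittance that can be reached by shaping the incident wavefront, and $\sum_i x_i/M$ is the transmittance for incoherent illumination of the $M$ modes.

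The statistics depend on the ratio $\sigma=L/Nl$, where $L$ is the length and $l$ the mean free path. Transport is diffusive for $1/N\ll\sigma\ll1$ and localized for $\sigma\gg1$. In the diffusive regime, $P(T_{mn})$ and $P(T_n)$ were found by Nieuwenhuizen and Van Rossum [2] and by Kogan and Kaveh [3]. Van Langen, Brouwer, and Beenakker [4], building on work of Rejaei [5], obtained both distributions for all $\sigma$, in the limit $N\to\infty$ and without time-reversal symmetry. The opposite extreme, $M=M'=N$, has been solved for the same symmetry. Beenakker and Rejaei [6] gave the joint distribution of the eigenvalues, Frahm [7] their correlation functions, and Wang and Wolfs [8] recently established their local limits. Much less is known between the two extremes. Goetschy and Stone [9] computed the mean density of the $x_i$ for a diffusive sample with $M,M',N\to\infty$. Their theory does not describe localization, nor the fluctuations of the largest eigenvalue, which are of current interest [10].

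In this paper we calculate the joint distribution of the block for all $M$, $M'$, $N$, and $L$. The result, Eq. (15), removes the restrictions of Ref. [4] to one incident mode and to infinitely many waveguide modes. We work with the Dorokhov-Mello-Pereyra-Kumar (DMPK) theory [11,12] of a long, weakly disordered, non-absorbing waveguide. The exact solution requires broken time-reversal symmetry ($\beta=2$). With time-reversal symmetry ($\beta=1$) we obtain only the diffusive and localized limits.

Three earlier ideas enter the calculation. Biorthogonal functions for the DMPK equation were introduced in Ref. [7]. Truncation by a random unitary matrix is known to preserve the class of "polynomial ensembles" [13], to which the DMPK distribution belongs, so a determinantal structure is to be expected. Averages of Schur polynomials in such ensembles are determinants [14]. We combine these ideas to find the distribution in closed form.

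A real waveguide often has reflecting interfaces, or is connected to irregular cavities. We return to this problem at the end of the paper, after treating ideal contacts.

We start from the polar decomposition $t=u\sqrt\tau\,v$. The unitary matrices $u$ and $v$ are uniformly distributed, independently of each other and of the transmission eigenvalues $\tau_j=1/(1+\lambda_j)$ [12]. The distribution of $B$ is therefore invariant under unitary transformations from the left and from the right, and is fixed by the joint density $P(x)$ of the $x_i$. Explicitly, the matrix elements have a density proportional to $P(x)\Delta(x)^{-2}\prod_ix_i^{M-M'}$, where $\Delta(x)=\prod_{i<j}(x_j-x_i)$.

We determine $P(x)$ from the averages of the Schur polynomials [15],

$$\chi_\mu(x)=\frac{\det\big[x_j^{\alpha_i}\big]}{\det\big[x_j^{1-i}\big]},\qquad \alpha_i=\mu_i+1-i, \tag{2}$$

labeled by integers $\mu_1\ge\dots\ge\mu_M\ge0$. The same formula defines $\chi_\mu(\tau)$, with $N\times N$ determinants and $\mu_i=0$ for $i>M$. We average first over $u$ and $v$, and then over $\tau$.

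For the first step we use the character identity

$$\int du\,\chi_\mu(Yu^\dagger Zu)=\chi_\mu(Y)\chi_\mu(Z)/\chi_\mu(1_N),$$

where $1_N$ is the unit matrix of order $N$. Applied to $v$ and then to $u$, it shows that the average of $\chi_\mu(x)$ equals $\chi_\mu(\tau)\chi_\mu(1_M)\chi_\mu(1_{M'})/\chi_\mu(1_N)^2$. The dimension formula [15] turns this into

$$\langle\chi_\mu(x)\rangle=\langle\chi_\mu(\tau)\rangle\prod_{i=1}^M\frac{r(\alpha_i)}{r(1-i)},\qquad r(\alpha)=\frac{\Gamma(M+\alpha)\Gamma(M'+\alpha)}{\Gamma(N+\alpha)^2}. \tag{3}$$

By Euler's beta integral,

$$r(\alpha)=\int_0^1dy\,y^\alpha R(y),\qquad\alpha>-M. \tag{4}$$

Here $R$ is the multiplicative convolution of $y^{M-1}(1-y)^{N-M-1}/\Gamma(N-M)$ with the same function for $M'$. A factor with $M=N$ or $M'=N$ is to be read as $\delta(1-y)$, and $R(y)=0$ for $y>1$.

For the second step we need the solution of the DMPK equation for $\beta=2$. With arbitrary initial values $\lambda_j^0$ it reads [6]

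$$P(\lambda)\propto\Delta(\lambda)\det\big[h(\lambda_i,\lambda_j^0)\big], \tag{5a}$$

$$h(\lambda,\lambda')=\tfrac12\int_0^\infty dk\,k\tanh(\tfrac12\pi k)\,e^{-\sigma(1+k^2)/4}\,\mathcal P_k(\lambda)\mathcal P_k(\lambda'), \tag{5b}$$

where $\mathcal P_k(\lambda)=P_{(ik-1)/2}(1+2\lambda)$ is a Legendre function, with $|\mathcal P_k|\le1$. Ideal contacts correspond to the limit $\lambda_j^0\to0$.

The function $h$ is the heat kernel of the operator $\partial_\lambda\lambda(1+\lambda)\partial_\lambda$, and decays faster than any power of $\lambda$. The Legendre polynomials

$$P_p(1+2\lambda)=\sum_{b=0}^p(-1)^{p+b}C_{pb}(1+\lambda)^b,\qquad C_{pb}=\frac{(p+b)!}{(p-b)!\,b!^2}, \tag{6}$$

are eigenfunctions of this operator with eigenvalue $p(p+1)$. (We set $C_{pb}=0$ for $b>p$.) Hence

$$\int_0^\infty d\lambda\,h(\lambda,\lambda')P_p(1+2\lambda)=e^{\sigma p(p+1)}P_p(1+2\lambda'). \tag{7}$$

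Define the matrix $c$ by $\sum_jc_{pj}P_q(1+2\lambda_j^0)=\delta_{pq}$ for $0\le p,q<N$, and form the combinations

$$g_b(\lambda)=\sum_{p=b}^{N-1}(-1)^{p+b}C_{pb}\,e^{-\sigma p(p+1)}\sum_jc_{pj}\,h(\lambda,\lambda_j^0). \tag{8}$$

By Eqs. (6) and (7), the integral of $g_b(\lambda)P_q(1+2\lambda)$ is the coefficient of $(1+\lambda)^b$ in $P_q(1+2\lambda)$. By linearity, $g_b$ extracts this coefficient from every polynomial of degree less than $N$. The moments $H_b(\alpha)=\int_0^\infty d\lambda\,(1+\lambda)^{-\alpha}g_b(\lambda)$ thus satisfy

$$H_b(-b')=\delta_{bb'},\qquad 0\le b,b'<N. \tag{9}$$

Substitution of Eq. (5b) gives the spectral representation

$$g_b(\lambda)=(-1)^b\sum_{p=b}^{N-1}C_{pb}\int_0^\infty dk\,w_p(k)\,\mathcal P_k(\lambda), \tag{10a}$$

$$w_p(k)=\tfrac12(-1)^p\Lambda_p(k)\,k\tanh(\tfrac12\pi k)\,e^{-\sigma[(2p+1)^2+k^2]/4}, \tag{10b}$$

with $\Lambda_p(k)=\sum_jc_{pj}\mathcal P_k(\lambda_j^0)$.

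The polynomial $\sum_p\Lambda_p(k)P_p(1+2\lambda)$ interpolates $\mathcal P_k$ at the $N$ points $\lambda_j^0$. For ideal contacts it becomes the Taylor polynomial at $\lambda=0$. The $j$th Taylor coefficient of $\mathcal P_k$ is a polynomial of degree $j$ in $k^2$, so $\Lambda_p$ is a polynomial of degree at most $N-1$ in $k^2$. At $k^2=-(2q+1)^2$ the function $\mathcal P_k$ reduces to $P_q$, so that $\Lambda_p=\delta_{pq}$. These $N$ values determine it:

$$\Lambda_p(k)=\prod_{q=0,\;q\ne p}^{N-1}\frac{(2q+1)^2+k^2}{(2q+1)^2-(2p+1)^2}. \tag{11}$$

We write the product in terms of gamma functions, using $|\Gamma(\frac12+\frac12ik)|^2=\pi/\cosh(\frac12\pi k)$. The weight for ideal contacts is then

$$w_p(k)=\frac2\pi\,a_p(k)f_p(k)\sinh(\tfrac12\pi k), \tag{12a}$$

$$a_p(k)=\frac{|\Gamma(N+\frac12+\frac12ik)|^2}{(N-1-p)!\,(N+p)!},\qquad f_p(k)=\frac{(2p+1)k}{(2p+1)^2+k^2}\,e^{-\sigma[(2p+1)^2+k^2]/4}. \tag{12b}$$

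The function $f_p$ is the one which appears in Ref. [4].

The average over $\tau$ can now be done. We use Andréief's identity, which states that the $n$-fold integral of $\det[F_i(y_j)]\det[G_i(y_j)]$ equals $n!\det[\int F_iG_j]$. In view of Eq. (9), the normalized form of Eq. (5a) is

$$P(\lambda)=\frac1{N!}\det\big[\tau_j^{1-i}\big]\det\big[g_{i-1}(\lambda_j)\big].$$

Its first determinant cancels the denominator of $\chi_\mu(\tau)$, so $\langle\chi_\mu(\tau)\rangle$ is the $N\times N$ determinant of $H_{j-1}(\alpha_i)$. For $i>M$ we have $\alpha_i=1-i$, and by Eq. (9) these rows are rows of the unit matrix. Therefore

$$\langle\chi_\mu(\tau)\rangle=\det\big[H_{j-1}(\alpha_i)\big]_{i,j=1}^M. \tag{13}$$

The entries with $\alpha\le0$ are given by Eq. (9). Those with $\alpha\ge1$ follow from Eq. (10a) and the integral [16]

$$\int_0^\infty d\lambda\,\frac{P_\nu(1+2\lambda)}{(1+\lambda)^\alpha}=\frac{\Gamma(\alpha+\nu)\Gamma(\alpha-1-\nu)}{\Gamma(\alpha)^2}. \tag{14}$$

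As a check, consider $T=\sum_j\tau_j$. Equation (13) gives $\langle T\rangle=H_0(1)$ and $\langle T^2\rangle=H_0(2)-H_1(1)$. The two integrands differ by the factor $\frac14(1+k^2)+p(p+1)$, which reproduces the known relation $d\langle T\rangle/d\sigma=-\langle T^2\rangle$ [12].

It remains to find the density which has the moments given by Eqs. (3) and (13). It is

$$P(x_1,\dots,x_M)=\frac1{M!}\det\big[x_j^{1-i}\big]_{i,j=1}^M\,\det\big[\phi_{i-1}(x_j)\big]_{i,j=1}^M, \tag{15a}$$

$$\phi_b(x)=\frac{(-1)^b}{r(-b)}\sum_{p=b}^{N-1}C_{pb}\int_0^\infty dk\,w_p(k)\,\mathcal G_k(x), \tag{15b}$$

$$\mathcal G_k(x)=\int_0^\infty d\lambda\,(1+\lambda)R(x+x\lambda)\,\mathcal P_k(\lambda)=\frac1x\,G^{4,0}_{4,4}\!\left(x\,\middle|\,\begin{matrix}0,\;0,\;N,\;N\\ \frac{ik-1}2,\;\frac{-ik-1}2,\;M,\;M'\end{matrix}\right). \tag{15c}$$

The expression as a Meijer $G$-function follows by comparing Mellin transforms, using Eqs. (4) and (14).

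To prove Eq. (15), note that $r(-b)\phi_b(x)=\int d\lambda\,(1+\lambda)R(x+x\lambda)g_b(\lambda)$. Equation (4) then gives

$$\int_0^1dx\,x^\alpha\phi_b(x)=\frac{r(\alpha)}{r(-b)}H_b(\alpha),\qquad\alpha\ge1-M. \tag{16}$$

These integrals converge absolutely because of the rapid decay of $g_b$. Multiply Eq. (15a) by $\chi_\mu(x)$ and integrate. Andréief's identity and Eq. (16) yield the determinant (13) times the product in Eq. (3), as required. The $\chi_\mu$ span all symmetric polynomials in $M$ variables, and a finite symmetric measure on the cube $[0,1]^M$ is determined by the integrals of these polynomials. This proves Eq. (15), which is our main result.

Equations (9) and (16) show that the functions $x^{-b}$ and $\phi_b$ are biorthogonal. The $n$-point correlation functions of the $x_i$ are therefore $n\times n$ determinants [17] of the kernel

$$\mathcal K(x,x')=\sum_{b=0}^{M-1}x^{-b}\phi_b(x'). \tag{17}$$

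Integration of Eq. (15a) over $[0,x]^M$ gives the distribution of the highest attainable transmittance,

$$\operatorname{Prob}(x_{\max}<x)=\det\Big[\delta_{bb'}-\int_x^1dy\,y^{-b'}\phi_b(y)\Big]_{b,b'=0}^{M-1}. \tag{18}$$

For $M=M'=N$ we recover Refs. [6,7]. For $M=1$ we obtain $P(T_{mn})$ and $P(T_n)$ for a finite number of modes. For example, if $N\ge2$,

$$P(T_n)=(N-1)\sum_{p=0}^{N-1}\int_0^\infty dk\,w_p(k)\int_0^{1/T_n-1}d\lambda\,(1+\lambda)\big[1-(1+\lambda)T_n\big]^{N-2}\mathcal P_k(\lambda). \tag{19}$$

The solution simplifies in the thick-waveguide limit, $N\to\infty$ at fixed $\sigma$ and $M$. We take $M'=N$ and consider the matrix $W=NB^\dagger B$. Its eigenvalues are $X_i=Nx_i$, and its diagonal elements are the normalized transmittances $\mathcal T_n=NT_n$.

Log-convexity of the gamma function gives $a_p(k)\le1$, and $a_p(k)\to1$ as $N\to\infty$. The factor $[1-x(1+\lambda)]^{N-M-1}$ in Eq. (15c) tends to $e^{-X(1+\lambda)}$, and is bounded by $e^{-X(1+\lambda)/2}$ once $N\ge2M+2$. The limit may therefore be taken under the sums and integrals. The integral over $\lambda$ follows by differentiating [16]

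$$\int_0^\infty d\lambda\,e^{-X(1+\lambda)}\mathcal P_k(\lambda)=\frac{K_{ik/2}(\frac12X)}{(\pi Xe^X)^{1/2}}$$

$M$ times, where $K_\nu$ is the Macdonald function. We find

$$P(X_1,\dots,X_M)=\frac{\Delta(X)}{\prod_{j=1}^Mj!}\,\det\left[\Big(-\frac{\partial}{\partial X_j}\Big)^{M}U_{i-1}(X_j)\right]_{i,j=1}^M, \tag{20a}$$

$$U_b(X)=\sum_{p=b}^\infty C_{pb}\int_0^\infty dk\,f_p(k)\sinh(\tfrac12\pi k)\,\frac{2K_{ik/2}(\frac12X)}{(\pi^3Xe^X)^{1/2}}. \tag{20b}$$

No probability is lost in the limit. The analytic continuation of $a_p(k)$ remains bounded as $N\to\infty$ in any strip around the real axis. The usual shift of the $k$-contour then shows that $g_b$ decays faster than any power uniformly in $N$, so that Eq. (9) survives.

For $M=1$, Eq. (20) is the distribution of Ref. [4]. (The overall minus sign is missing from Eq. (7) of the preprint version.) At large $X$ the integral over $\lambda$ is dominated by $\lambda=0$, and the term $b=0$ dominates Eq. (17). The largest eigenvalue thus has the tail

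$$P(X_{\max})\simeq\frac{X_{\max}^{M-2}e^{-X_{\max}}}{(M-1)!}\;\frac2\pi\sum_{p=0}^\infty\int_0^\infty dk\,f_p(k)\sinh(\tfrac12\pi k),\qquad X_{\max}\to\infty. \tag{21}$$

The joint statistics of the plane-wave transmittances are equally explicit. In the thick-waveguide limit the elements of $\sqrt N\,v$ become independent Gaussians [3], so that

$$W=\sum_j\tau_j\,\psi_j\psi_j^\dagger, \tag{22}$$

with independent standard complex Gaussian $M$-vectors $\psi_j$. The joint Laplace transform of $\mathcal T_1,\dots,\mathcal T_M$ is then $\langle\prod_{n,j}(1+s_n\tau_j)^{-1}\rangle$. For $|s_n|<1$, Cauchy's identity [15] expands it as $\sum_\mu\langle\chi_\mu(\tau)\rangle\chi_\mu(-s)$.

We insert Eq. (13) and sum over $\mu$ by the Cauchy-Binet formula. The resulting determinant has entries $\sum_{\alpha\ge1-M}H_b(\alpha)(-s_n)^\alpha$. By Eq. (14), the terms with $\alpha\ge1$ form the hypergeometric series of $\mathcal P_k(s_n)$. The result, valid for all $s_n\ge0$ by analytic continuation, is

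$$\Big\langle\exp\Big(-\sum_{n=1}^Ms_n\mathcal T_n\Big)\Big\rangle=\frac{\det[F_{i-1}(s_n)]}{\det[s_n^{1-i}]}, \tag{23a}$$

$$F_b(s)=s^{-b}-2s\sum_{p=b}^\infty C_{pb}\int_0^\infty dk\,f_p(k)\tanh(\tfrac12\pi k)\,\mathcal P_k(s). \tag{23b}$$

The function $F_0$ is the Laplace transform of Ref. [4]. If $M'$ is also kept fixed, $NB$ is distributed as $ZW^{1/2}$, with $Z$ an independent $M'\times M$ standard complex Gaussian matrix. This gives the joint statistics of the speckle amplitudes.

We now turn to the localized and diffusive limits of $W$. They follow from Eq. (22) and the known asymptotic statistics of the $\tau_j$, and hold for $\beta=1$ as well as for $\beta=2$.

In the localized regime the eigenvalues are exponentially separated, $\tau_1\gg\tau_2\gg\cdots$. The variables $-\ln\tau_j$ are asymptotically independent Gaussians, with mean $2\sigma(j-1+1/\beta)$ and variance $4\sigma/\beta$ [12]. Order the $X_j$ by decreasing size. By the Cauchy-Binet formula, $X_1\cdots X_j$ approaches $\tau_1\cdots\tau_j$ times the Gram determinant of $\psi_1,\dots,\psi_j$. Hence $X_j/\tau_j$ approaches the squared distance of $\psi_j$ from the span of the preceding vectors, which has a gamma distribution of order $M-j+1$. This factor is of order unity, so the $X_j$ inherit the independent lognormal distributions of the $M$ largest transmission eigenvalues.

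In the diffusive regime we let $\sigma\to0$ at fixed $M\sigma$. Define $A(z)=-\sum_j\ln(1-z\tau_j)$. For given $\tau$, the probability that $X_{\max}<X$ is the Fredholm determinant on $(X,\infty)$ of the kernel [18]

$$\mathcal K_\tau(X,X')=\int\frac{dz}{2\pi i}\oint\frac{dz'}{2\pi i}\,\Big(\frac z{z'}\Big)^M\frac{e^{A(z)-A(z')-Xz+X'z'}}{z-z'}. \tag{24}$$

Here $z'$ encircles the origin, and $z$ runs upwards between that contour and the poles $1/\tau_j$. We use the saddle-point method of Refs. [18,19]. The theorems there assume that the $\tau_j$ stay away from zero, which fails in a waveguide, so we supply the required contour estimates.

The function $E(z)=M/z+A'(z)$ is convex for $0<z<1/\tau_1$. Let $X_c$ be its minimum, reached at $z_c$, and put $\eta_j=z_c\tau_j/(1-z_c\tau_j)$. The condition $E'(z_c)=0$ reads $\sum_j\eta_j^2=M$. With $z=z_c\zeta$ and $d_j=1-\eta_j(\zeta-1)$, the action $S=M\ln z+A(z)-X_cz$ satisfies

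$$\frac{dS}{d\zeta}=\sum_j\eta_j^2(1+\eta_j)\frac{(\zeta-1)^2}{\zeta\,d_j}. \tag{25}$$

Suppose that the $\eta_j$ are bounded, which we verify below. On the rays $\zeta=1+\rho e^{\pm i\pi/4}$ and on the circle $\zeta=\varrho e^{i\theta}$, with $\varrho=1-M^{-1/3}$ and $0\le\theta\le\pi$, one has

$$\frac{d\operatorname{Re}S}{d\rho}=-\sum_j\frac{\eta_j^2(1+\eta_j)\rho^2(1+\eta_j\rho^2)}{\sqrt2\,|\zeta d_j|^2}\le-\frac{M\rho^2}{\sqrt2\,(1+\rho)^2}, \tag{26a}$$

$$\frac{d\operatorname{Re}S}{d\theta}=\varrho\sin\theta\sum_j\eta_j(1+\eta_j)\big(1-|d_j|^{-2}\big)\ge\text{const}\times M\sin\theta\,(1-\varrho\cos\theta). \tag{26b}$$

The first bound uses $|d_j|^2\le1+\eta_j^2\rho^2$, and the second uses $|d_j|^2-1\ge2\eta_j(1-\varrho\cos\theta)$.

We take $z'$ on the circle and $z$ on the two rays, joined by a vertical segment at $\rho=M^{-1/3}$. Equation (26) confines both integrals to $|\zeta-1|\lesssim M^{-1/3}$. In that region

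$$S(z)-S(z_c)=\tfrac13\gamma^3(z-z_c)^3+\mathcal O(M|\zeta-1|^4),\qquad\gamma^3=\tfrac12E''(z_c).$$

In the variable $\xi=(X-X_c)/\gamma$ the kernel therefore converges, up to a conjugation, to the Airy kernel. It is bounded by a decaying exponential in $\xi+\xi'$, because the two contours lie on opposite sides of the line $\operatorname{Re}z=z_c$, at a distance of order $1/\gamma$. The Fredholm determinants then converge as well.

Finally we average over $\tau$. In the diffusive regime the linear statistic $A(z)$ has mean $\sigma^{-1}\arcsin^2\!\sqrt z+\mathcal O(1)$ and variance $\mathcal O(1)$ for $z<1$, and likewise for its derivatives [4,6,20]. Up to fluctuations of order unity we may thus put

$$E(z)=\frac Mz+\frac{Nl}L\,\frac{\arcsin\sqrt z}{\sqrt{z(1-z)}}. \tag{27}$$

This function has its minimum $X_+$ at a point $z_+$ strictly between 0 and 1, which depends only on $M\sigma$. It follows that $z_c\to z_+$, so the $\eta_j$ are bounded with probability approaching one. Moreover, $X_c-X_+=\mathcal O(1)$ is negligible compared with $\gamma\propto M^{1/3}$. We conclude that

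$$\operatorname{Prob}\Big(X_{\max}<X_++\xi\,\big[\tfrac12E''(z_+)\big]^{1/3}\Big)\to F_{\rm TW}(\xi), \tag{28}$$

where $F_{\rm TW}$ is the Tracy-Widom distribution of the Gaussian unitary ensemble [21]. The same distribution appears for $\beta=1$ and $\beta=2$. The position $X_+$ agrees with the thick-waveguide limit of the spectral edge of Ref. [9].

We return to the exact solution for $\beta=2$, and add other scatterers in series with the disordered region. These may be chaotic cavities, or barriers with a mode-independent transmittance $\tau_B$. We assume that any two barriers are separated by a cavity or a disordered segment, as is the case for two reflecting end faces. The modes are then mixed isotropically between neighboring elements, and $u$ and $v$ remain uniformly distributed.

The composition of such elements is governed by the spherical functions of the transfer-matrix group $U(N,N)$ [22],

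$$\Phi_\nu(\lambda)=\text{const}\times\frac{\det[P_{\nu_i}(1+2\lambda_j)]}{\Delta(\lambda)\,\Delta(\nu(\nu+1))},\qquad\Phi_\nu(0)=1. \tag{29}$$

For independent elements the averages of $\Phi_\nu$ multiply, and the order of the elements does not affect the distribution of the $\tau_j$ [23]. (Reference [8] uses this property for the full set of eigenvalues.) We may therefore collect all added elements in the initial condition $\lambda^0$.

Equation (15) was derived for arbitrary $\lambda^0$, with the weight (10b). When we expand $\det[\phi_{i-1}(x_j)]$ by the Cauchy-Binet formula, $\lambda^0$ enters only through the minors $\det[\Lambda_{p_i}(k_j)]$. By Cramer's rule, such a minor equals

$$\det[P_{\nu_i}(1+2\lambda_j^0)]\,\big/\det[P_{i-1}(1+2\lambda_j^0)],$$

where $\nu$ is the list $0,1,\dots,N-1$ with each $p_i$ replaced by $\frac12(ik_i-1)$. This is $\Phi_\nu(\lambda^0)$ times the minor for ideal contacts. These spherical functions are bounded by unity [23], so we may average under the integral:

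$$\begin{aligned}P(x)={}&\frac{\det[x_j^{1-i}]}{M!}\sum_{0\le p_1<\dots<p_M<N}\det\left[\frac{(-1)^{j-1}C_{p_i,j-1}}{r(1-j)}\right]\\&\times\int_{0<k_1<\dots<k_M}d^Mk\;\det[w_{p_i}(k_j)]\,\det[\mathcal G_{k_i}(x_j)]\prod_e\langle\Phi_\nu\rangle_e.\end{aligned} \tag{30}$$

Here $w_p$ is given by Eq. (12), and the product runs over the added elements. For a barrier, $\Phi_\nu$ is the Wronskian of the functions $P_{\nu_i}(1+2\lambda)$ at $\lambda=1/\tau_B-1$, divided by its value at $\lambda=0$.

For a chaotic cavity the $\lambda_j$ have a density proportional to $\Delta(\lambda)^2\prod_j(1+\lambda_j)^{-2N}$ [24]. Andréief's identity reduces the average of $\Phi_\nu$ to a determinant of the integrals (14), with $\alpha=N+1+j$ and $0\le j<N$. Each of these is $\Gamma(N+1+\nu_i)\Gamma(N-\nu_i)$ times a polynomial of degree $j$ in $\nu_i(\nu_i+1)$. The determinant of the polynomials cancels $\Delta(\nu(\nu+1))$ in Eq. (29). The constant is fixed by $\Phi_\nu\equiv1$ for $\nu=(0,\dots,N-1)$, and we obtain

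$$\langle\Phi_\nu\rangle_{\rm cavity}=\prod_{i=1}^Ma_{p_i}(k_i). \tag{31}$$

Since $a_p(k)$ is a function of $p$ times a function of $k$, this factor can be absorbed in $\det[w_{p_i}(k_j)]$. A waveguide in series with $n_c$ cavities is therefore described by Eqs. (15)–(19), with the single replacement $a_p\to a_p^{\,n_c+1}$ in Eq. (12a). This connects the disordered waveguide and the chaotic cavity, which were treated separately in Ref. [4]. For large $N$ one has $\ln a_p\simeq-[(2p+1)^2+k^2]/4N$, so each cavity then acts as one additional mean free path.

In conclusion, we have calculated the joint distribution of an arbitrary block of the transmission matrix of a disordered waveguide without time-reversal symmetry, for any number of modes and any length, including reflecting interfaces and cavities. It gives the joint statistics of plane-wave transmittances and the distribution of the optimum in a wavefront-shaping experiment. With time-reversal symmetry we have found the diffusive and localized limits, but not the joint distribution in between. Because Eq. (15) requires neither a large $N$ nor access to all modes, it can be compared directly with a partially measured transmission matrix near $L\simeq Nl$, provided that absorption is negligible.

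&nbsp;

[1] M. E. Gertsenshtein and V. B. Vasil'ev, Theor. Probab. Appl. **4**, 391 (1959).

[2] Th. M. Nieuwenhuizen and M. C. W. van Rossum, Phys. Rev. Lett. **74**, 2674 (1995).

[3] E. Kogan and M. Kaveh, Phys. Rev. B **52**, R3813 (1995).

[4] S. A. van Langen, P. W. Brouwer, and C. W. J. Beenakker, Phys. Rev. E **53**, R1344 (1996); cond-mat/9509042.

[5] B. Rejaei, Phys. Rev. B **53**, R13235 (1996).

[6] C. W. J. Beenakker and B. Rejaei, Phys. Rev. B **49**, 7499 (1994). Our Eq. (5) is Eqs. (2.21) and (2.29) of cond-mat/9310066, written in the variables $\lambda$.

[7] K. Frahm, Phys. Rev. Lett. **74**, 4706 (1995).

[8] D. Wang and T. Wolfs, arXiv:2610.27532.

[9] A. Goetschy and A. D. Stone, Phys. Rev. Lett. **111**, 063901 (2013).

[10] *Largest eigenvalue statistics of wavefront shaping in complex scattering media*, arXiv:2511.20166.

[11] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. (N.Y.) **181**, 290 (1988).

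[12] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[13] A. B. J. Kuijlaars, arXiv:1501.05506; M. Kieburg, A. B. J. Kuijlaars, and D. Stivigny, arXiv:1501.03910; T. Claeys, A. B. J. Kuijlaars, and D. Wang, arXiv:1505.00610.

[14] A. Borodin, G. Olshanski, and E. Strahov, math-ph/0505021; G. Akemann, E. Strahov, and T. R. Würfel, arXiv:2003.08128.

[15] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed. (Oxford University Press, 1995).

[16] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products* (Academic Press), Chap. 7.

[17] A. Borodin, Nucl. Phys. B **536**, 704 (1998).

[18] J. Baik, G. Ben Arous, and S. Péché, Ann. Probab. **33**, 1643 (2005); A. Onatski, Ann. Appl. Probab. **18**, 470 (2008). The formula is given there for finitely many $\tau_j$, and extends by continuity to $\sum_j\tau_j<\infty$.

[19] N. El Karoui, Ann. Probab. **35**, 663 (2007).

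[20] J. T. Chalker and A. M. S. Macêdo, Phys. Rev. Lett. **71**, 3693 (1993); C. W. J. Beenakker, Phys. Rev. B **49**, 2205 (1994).

[21] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994).

[22] F. A. Berezin and F. I. Karpelevich, Dokl. Akad. Nauk SSSR **118**, 9 (1958); B. Hoogenboom, Ark. Mat. **20**, 69 (1982).

[23] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984), Chap. IV.

[24] H. U. Baranger and P. A. Mello, Phys. Rev. Lett. **73**, 142 (1994); R. A. Jalabert, J.-L. Pichard, and C. W. J. Beenakker, Europhys. Lett. **27**, 255 (1994).
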